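\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\ep}{\varepsilon}
\newcommand{\ks}{\tilde k}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bX}{\mathbf X}
\newcommand{\bD}{\mathbf D}
\newcommand{\ba}{\mathbf a}

\begin{document}

\title[A phase-screen proof of the white-noise limits]{A Phase-Screen Proof of the White-Noise and Geometrical Optics Limits of the Wigner-Moyal Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fannjiang's theorems on the convergence of the Wigner distribution of a beam in a non-Gaussian turbulent medium to the Gaussian white-noise models. The equation is tested against a single factor of modulus one, which cancels the singular term. What remains is to expand the conditional characteristic function of one real random variable. All the scaling regimes are covered, in every dimension, and the sixth-moment and pathwise hypotheses of the original proof are not needed.
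\end{abstract}

\maketitle

\section{Introduction}

A long, narrow beam crossing a turbulent medium is described by the parabolic wave equation
\[
i\ks\,\partial_z\Psi+\frac{\gamma}{2}\Delta\Psi+\frac{\ks^2}{\gamma\ep}V_{z/\ep^2}(x)\Psi=0,\qquad z\ge0,\quad x\in\R^d .
\]
Here $\ks>0$ is the normalized wavenumber, $\gamma$ is the Fresnel number and $\ep^2$ is the aspect ratio of the beam. The refractive index field $V_z(x)$ is real, centered, stationary in $(z,x)$, and almost surely locally bounded and smooth in $x$. For some $H\in(0,1)$ its spectral density obeys
\begin{equation}\label{spec}
\Phi_{\eta,\rho}(\omega,k)\le K(\eta^2+\omega^2+|k|^2)^{-H-1/2-d/2}(1+\rho^{-2}|k|^2)^{-2},
\end{equation}
where $1/\eta$ and $1/\rho$ are the outer and inner scales. We take $\ep,\gamma,\eta\le1\le\rho$; a fixed value outside this range only changes constants.

Fannjiang \cite{F} showed that as $\ep\to0$ the Wigner distribution of $\Psi$ converges to a white-noise model, even if $\rho\to\infty$, $\eta\to0$ or $\gamma\to0$ at the same time. For $\Psi$ itself see \cite{DP}, \cite{BCF}, \cite{FS}, and for Gaussian media, where Duhamel expansions are available, see \cite{BN1}. The proof in \cite{F}, the only one we know for these regimes, uses perturbed test functions \cite{Ku}. Three correctors are added to a nonlinear function of the solution, and their remainders are estimated term by term with the help of sixth moments and a pathwise bound.

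We use two features of the equation instead. First, tensor powers of a solution solve an equation of the same form, so linear observables suffice. Second, the random potential acts by multiplication, so a phase factor removes it. The hierarchy of correctors is then replaced by one identity, (\ref{key}) below, and one lemma on real stationary processes.

The phase factor is the phase screen of computational optics, which Bal and Nair \cite{BN2} analyzed for Gaussian media with steps longer than the correlation length. Removing commuting noise by a change of unknown goes back to Doss \cite{Do}; see \cite{BGS} for a related step for beams. We add to the screen Gordin's boundary term \cite{G}, whose linearization is the first corrector of \cite{F}.

\subsection{Wigner-Moyal equation}

Write $X=(x,y)\in\R^{2d}$ and $\la f,g\ra=\int fg$, without conjugation. To a real Wigner distribution $W(x,p)$ and a real test function $\theta(x,p)$ we associate
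\[
u(X)=(2\pi)^{-d}\int e^{-ip\cdot y}W\,dp,\qquad \phi(X)=\int e^{ip\cdot y}\theta\,dp,
\]
so that $\la W,\theta\ra=\la u,\phi\ra$. Let $\mathcal S$ be the set of real $\theta$ with $\phi\in C_c^\infty$, and put
\[
D_\gamma f(X)=\frac{f(x+\gamma y/2)-f(x-\gamma y/2)}{\gamma},\qquad
A=-\frac{i}{\ks}\nabla_x\cdot\nabla_y,\qquad b_z=-\frac{\ks}{\ep}D_\gamma V_{z/\ep^2}.
\]
Fix $W_0\in L^2(\R^{2d})$. Let $\B$ be the ball $\{\|W\|_{L^2}\le\|W_0\|_{L^2}\}$ with the weak topology, which is compact and metrizable. A \emph{weak solution} of the Wigner-Moyal equation is a $\B$-valued process $W^\ep$ such that
\begin{equation}\label{weak}
\la u^\ep_z,\phi\ra=\la u_0,\phi\ra+\int_0^z\la u^\ep_s,(A+ib_s)\phi\ra\,ds,\qquad\phi\in C_c^\infty .
\end{equation}
As in the martingale formulation of \cite{F}, solutions are adapted to the medium. They need not be unique.

The tensor power $U^\ep_z=(u^\ep_z)^{\otimes n}$, a function of $\bX=(X_1,\dots,X_n)$, also satisfies (\ref{weak}), with $A$ and $b_z$ replaced by $\sum_jA_{X_j}$ and $\sum_jb_z(X_j)$. This is the product rule for product test functions, and follows for the others by density. We keep the letters $A$ and $b_z$ for these sums.

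\subsection{Liouville equation}

As $\gamma\to0$ we have $D_\gamma f\to y\cdot\nabla f(x)$, and (\ref{weak}) formally becomes the Liouville equation with a random force. In the variables $(x,y)$ the force still acts by multiplication, so one proof treats both limits.

\section{Formulation and main results}

\subsection{The white-noise models}

As in \cite{F}, the slice $\Phi_{\eta,\rho}(0,\cdot)$ obeys (\ref{spec}) and represents the integrated covariance,
\begin{equation}\label{slice}
\int_\R\E[V_z(x)V_0(0)]\,dz=2\pi\int e^{ik\cdot x}\Phi_{\eta,\rho}(0,k)\,dk,
\end{equation}
and the model is defined by its pointwise limit $\Phi_*(k)$ in the regime considered. In this subsection and the next, $\gamma\ge0$ is the limiting Fresnel number. In all the regimes below, (\ref{spec}) gives
\begin{equation}\label{int}
\int\min(|k|,\gamma^{-1})^2\,\Phi_*(k)\,dk<\infty .
\end{equation}
Let $m_\gamma(X,k)=2\gamma^{-1}e^{ik\cdot x}\sin(\gamma k\cdot y/2)$ and $m_0(X,k)=e^{ik\cdot x}k\cdot y$. Define
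\begin{align}
\Gamma(X,X')&=\pi\ks^2\int m_\gamma(X,k)\overline{m_\gamma(X',k)}\,\Phi_*(k)\,dk,\notag\\
c(\bX)&=\sum_{j,l=1}^n\Gamma(X_j,X_l)=\pi\ks^2\int\Big|\sum_{j}m_\gamma(X_j,k)\Big|^2\Phi_*(k)\,dk.\label{c}
\end{align}
A law on $C([0,\infty);\B)$ with initial value $W_0$ solves the \emph{white-noise model} if
\[
f(\la u_z,\phi\ra)-\int_0^z\Big\{f'(\la u_s,\phi\ra)\la u_s,(A-\Gamma(X,X))\phi\ra-f''(\la u_s,\phi\ra)\la u_s^{\otimes2},\Gamma\phi^{\otimes2}\ra\Big\}ds
\]
is a martingale for all $f\in C^\infty(\R)$ and $\theta\in\mathcal S$. This is the Wigner-Moyal model if $\gamma>0$ and the Liouville model if $\gamma=0$.

\begin{remark}
Multiplication by $-\Gamma(X,X)$ and by $-\Gamma(X,X')$ are the operators $\ks^2\overline{\mathcal Q}_0$ and $\ks^2\overline{\mathcal Q}$ of \cite{F}, in the form in which they arise in the proof there. The displayed definitions in \cite{F} omit the factor $\pi$ coming from (\ref{slice}). For $\gamma=0$ they also have $|k|^2\Delta_p$ in $\overline{\mathcal Q}_0$, which should read $(k\cdot\nabla_p)^2$.
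\end{remark}

\subsection{Multiple-point correlation functions and uniqueness}

With $U_z=u_z^{\otimes n}$, the martingale problem is equivalent to the linear statement that
\begin{equation}\label{mp}
\la U_z,\phi\ra-\int_0^z\la U_s,(A-c)\phi\ra\,ds\quad\text{is a martingale for all $n$ and $\phi\in C_c^\infty(\R^{2dn})$.}
\end{equation}
Indeed, the case $f(r)=r^n$ is (\ref{mp}) for $\phi^{\otimes n}$. Polarization, the symmetry of $U_z$ and density give all test functions. Conversely, polynomials are dense in $C^2$ of a bounded interval.

\begin{lemma}\label{uniq}
Under (\ref{int}) the white-noise model has at most one solution.
\end{lemma}

\begin{proof}
Suppose that $\gamma>0$ or $\int|k|^4\Phi_*<\infty$. The remaining case arises only in Theorem~2(ii) and is treated in the Appendix.

Let two solutions have the same joint law at times $z_1<\dots<z_m$, and let $\Theta$ be a bounded function of the values at these times. By (\ref{mp}), the difference $F_z$ of the two correlation functions $\E[\Theta U_z]$ is an $L^2$-bounded weak solution of
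\[
\partial_zF=(A-c)F,\qquad z\ge z_m,\qquad F_{z_m}=0 .
\]
It is enough to show $F=0$. Polynomials in the $\la W,\theta\ra$ are dense in $C(\B)$, so induction on $m$ then identifies all finite-dimensional laws.

We use a commutator argument in the manner of \cite{DL}. Let $PF=\zeta(\cdot/R)\,(J_{1/R}*F)$, where $J_{1/R}$ is a mollifier of radius $1/R\le 1$ and the cutoff $\zeta$ is supported in the unit ball and equals $1$ near $0$. If $|X|\le R$ and $|X-X'|\le1/R$, then $|m_\gamma(X,k)-m_\gamma(X',k)|$ is at most $C\min(1,|k|)$ for $\gamma>0$, and at most $C(|k|+|k|^2)$ for $\gamma=0$. By (\ref{c}), the continuous function $q=\sqrt c$ therefore satisfies $|q(\bX)-q(\bX')|\le C$ on the support of the kernel of $P$.

Hence $P_1=[P,q]$ and $P_2=[P_1,q]$ are bounded on $L^2$ uniformly in $R$. So is $[P,A]$, since a derivative of $\zeta(\cdot/R)$ gains the factor $R$ lost by a derivative of $J_{1/R}$. As $R\to\infty$ these three operators tend to $0$ on $C_c^\infty$, hence strongly. Now $A$ is skew-adjoint and $Pq^2=q^2P+2qP_1+P_2$. Completing the square gives
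\[
\tfrac12\partial_z\|PF\|_{L^2}^2\le\|P_1F\|_{L^2}^2+\|PF\|_{L^2}\big(\|P_2F\|_{L^2}+\|[P,A]F\|_{L^2}\big).
\]
Integrate in $z$ and let $R\to\infty$.
\end{proof}

\subsection{Assumptions and properties of the refractive index field}

From now on $\|\cdot\|_2$ and $\|\cdot\|_4$ are norms on the probability space. Let $r_{\eta,\rho}(t)$ be the maximal correlation coefficient between $\sigma(V_s:s\le0)$ and $\sigma(V_s:s\ge t)$, and let
\[
\tilde V_z=\int_z^\infty\E[V_s\mid V_t,\ t\le z]\,ds .
\]

\begin{assumption}
$\int_0^\infty r_{\eta,\rho}(t)\,dt\le C_0/\eta$ for a constant $C_0\ge1$.
\end{assumption}

\begin{assumption}
For $f=V_z$ and $f=\tilde V_z$, and for each $L<\infty$,
\[
\sup_{|y|\le L}\|D_\gamma f(x,y)\|_4\le C_L\sup_{|y|\le L}\|D_\gamma f(x,y)\|_2,
\]
where $C_L$ does not depend on $\gamma,\eta,\rho$.
\end{assumption}

The first is the bound on the correlation coefficient supplied by Assumptions 1 and 2 of \cite{F}. The second consists of the first two inequalities of Assumption 3 there. Letting $\gamma\to0$ in it and using Fatou's lemma, we also get $\|\nabla f\|_4\le C\|\nabla f\|_2$ for the mean-square gradient.

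Let $\E_z$ denote conditioning on $\{V_{s/\ep^2}:s\le z\}$. Put $r(t)=r_{\eta,\rho}(t/\ep^2)$ and
\[
\ell=C_0\ep^2/\eta,
\]
which is the correlation length on the scale of the beam. Since $r\le1$ is nonincreasing and $\int r\le\ell$, we have
\begin{equation}\label{mix}
r(t)\le\ell/t,\qquad\sum_{j\ge0}r(j\ell)\le2,\qquad\|\E_0Y-\E Y\|_2\le r(t)\|Y\|_2
\end{equation}
for every $Y$ that depends only on $\{V_{s/\ep^2}:s\ge t\}$.

Let $\xi_z$ be a real linear functional of $\ep^{-1}V_{z/\ep^2}$, such as a difference, a derivative or a local average. Define
\[
I_{s,t}=\int_s^t\xi_z\,dz,\qquad\chi_t=\int_t^\infty\E_t\xi_z\,dz,\qquad\beta_{s,t}=I_{s,t}+\chi_t,\qquad\bar c=\int_0^\infty\E[\xi_0\xi_z]\,dz .
\]
Thus $\chi_t$ is the same functional of $\ep\tilde V_{t/\ep^2}$, and $t\mapsto\beta_{s,t}$ is a martingale starting from $\chi_s$. We shall use the norm $N(Y)=\|(\E_0|Y|^2)^{1/2}\|_4$. It satisfies
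\begin{equation}\label{N}
\|Y\|_2\le N(Y)\le\|Y\|_4,\qquad\big\|\E_0|YY'|\big\|_2\le N(Y)N(Y').
\end{equation}

In the next lemma, the first bound in (ii) is of the type proved in \cite{DD}, and (iii) is a quantitative one-step form of the conditional central limit theorem \cite{DM}.

\begin{lemma}\label{phase}
Suppose that $\|I_{0,t}\|_2\le a\sqrt t$ for all $t\geq 0$.
\begin{itemize}
\item[(i)] We have $\|\chi_0\|_2\le Ca\sqrt\ell$.
\item[(ii)] If moreover $\xi_0\in L^4$, $\|\chi_0\|_4\le Ca\sqrt\ell$ and $\|\xi_0\|_4\|\chi_0\|_4\le g$, then
\[
\|I_{0,t}\|_4^2\le24gt,\qquad N(\beta_{0,t})^2\le C\big(a^2(t+\ell)+g\ell\big).
\]
\item[(iii)] If in addition $a\le C$, $g\ge1$ and $h\ge g\ell$, then
\[
\big\|\E_0e^{i\beta_{0,h}}-e^{i\chi_0}+h\bar c\big\|_2\le Ch\big((g\ell/h)^{1/4}+g\sqrt h\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $\chi_0=\E_0I_{0,\ell}+\sum_{j\ge0}\E_0I_{2^j\ell,2^{j+1}\ell}$. By (\ref{mix}) the $j$-th term has norm at most $2^{-j}a\sqrt{2^j\ell}$.

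(ii) We have $I_{0,t}^4=12\int_0^tI_{0,s}^2\,\xi_s\,I_{s,t}\,ds$ and $\E_sI_{s,t}=\chi_s-\E_s\chi_t$. By H\"older's inequality, the finite number $M=\sup_{s\le t}\|I_{0,s}\|_4^2$ satisfies $M^2\le24gtM$. This is the first bound. Next, orthogonality of martingale increments gives
\[
\E_0\beta_{0,t}^2\le\chi_0^2+\sum_{0\le j\le t/\ell}\E_0\big(I_{j\ell,(j+1)\ell}+\chi_{(j+1)\ell}-\chi_{j\ell}\big)^2 .
\]
By (\ref{mix}) with $Y=I_{j\ell,(j+1)\ell}^2$, the $j$-th term has $L^2$ norm at most $C(a^2\ell+r(j\ell)g\ell)$. Sum over $j$.

(iii) Let $\Delta=\beta_{0,h}-\chi_0$, so that $\E_0\Delta=0$. The martingale $\beta_{0,t}-\chi_0$ has stationary increments, so its variance is linear in $t$. The slope is $\lim_{t\to\infty}\E I_{0,t}^2/t=2\bar c$. Thus $\E\Delta^2=2\bar ch$ and $0\le2\bar c\le a^2$.

Leave a gap of length $\delta=\sqrt{g\ell h}\in[g\ell,h]$ and put $\Delta'=I_{\delta,h}$. Since $\Delta-\Delta'=\beta_{0,\delta}-\chi_\delta+\chi_h-\chi_0$, part (ii) gives
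\[
N(\Delta-\Delta')\le C\sqrt\delta,\qquad N(\Delta)+N(\Delta')\le C\sqrt h .
\]
The function $\psi(v)=e^{iv}-1-iv$ satisfies $|\psi(v)-\psi(v')|\le|v-v'|(|v|+|v'|)$ and $|\psi(v)+v^2/2|\le|v|^3$. By (\ref{N}), (\ref{mix}) and (ii),
\begin{align*}
\|\E_0\psi(\Delta)-\E_0\psi(\Delta')\|_2+|\E\Delta^2-\E\Delta'^2|&\le C\sqrt{\delta h},\\
\|\E_0\psi(\Delta')-\E\psi(\Delta')\|_2\le r(\delta)\|\Delta'\|_4^2&\le C\delta,\\
|\E\psi(\Delta')+\tfrac12\E\Delta'^2|\le\|\Delta'\|_2\|\Delta'\|_4^2&\le Cgh^{3/2}.
\end{align*}
As $\E_0\psi(\Delta)=\E_0e^{i\Delta}-1$, the stated bound holds for $\E_0e^{i\Delta}-1+h\bar c$. Multiply by $e^{i\chi_0}$ and use $\|e^{i\chi_0}-1\|_2\le C\sqrt h$.
\end{proof}

\subsection{Main theorems}

In both theorems $d\ge1$, the field $V$ is as in Section~1 and satisfies Assumptions 1 and 2, and $W^\ep$ is any family of weak solutions with initial value $W_0\in L^2(\R^{2d})$.

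\begin{theorem}
Let $\gamma>0$ be fixed, and let $\rho$ be fixed or tend to infinity as $\ep\to0$. Suppose that either
\begin{itemize}
\item[(i)] $H\in(0,1)$, $\eta$ is fixed and $\ep\rho^{2-H}\to0$; or
\item[(ii)] $H<1/2$, $\eta\to0$ and $\ep\eta^{-1}(\eta^{-1}+\rho^{2-H})\to0$.
\end{itemize}
Then $W^\ep$ converges in law in $C([0,\infty);\B)$ to the unique solution of the Wigner-Moyal white-noise model.
\end{theorem}

\begin{theorem}
Let $\gamma\to0$ as $\ep\to0$, at any rate. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\rho$ and $\eta$ are fixed;
\item[(ii)] $H>1/2$, $\eta$ is fixed, $\rho\to\infty$ and $\ep\rho^{2-H}\to0$;
\item[(iii)] $H<1/2$, $\rho$ is fixed, $\eta\to0$ and $\ep\eta^{-2}\to0$.
\end{itemize}
Then $W^\ep$ converges in law in $C([0,\infty);\B)$ to the unique solution of the Liouville white-noise model.
\end{theorem}

\begin{remark}
Convergence in $D([0,\infty);L^2_w(\R^{2d}))$ follows, so these are Theorems 1 and 2 of \cite{F}. We use neither the sixth-moment inequality in Assumption 3 of \cite{F} nor its pathwise Assumption 4. The variants with a deterministic background or modulation, which \cite{F} describes without proof, are not considered here.
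\end{remark}

\section{Proof of Theorems 1 and 2}

Fix $n$, $\phi\in C_c^\infty(\R^{2dn})$ and $z_0<\infty$. Constants may depend on these, on $W_0$, and on the parameters held fixed. We write $U_z$ for $U^\ep_z$.

\subsection{The phase screen}

Let $\bar\Phi(k)$ be the right side of (\ref{spec}) at $\omega=0$. If the functional $\xi$ has Fourier multiplier $m(k)$, integration in $\omega$ gives
\[
\ep^2\|\xi_0\|_2^2\le C\int|m|^2(\eta^2+|k|^2)^{1/2}\,\bar\Phi\,dk,\qquad\|I_{0,t}\|_2^2\le2\pi t\int|m|^2\,\bar\Phi\,dk .
\]
For bounded $y$ this yields the following upper bounds, up to constants:
\begin{equation}\label{table}
\begin{array}{c|ccc}
\text{functional}&|m|&\ep\|\xi_0\|_2&a\\ \hline
D_\gamma V&\min(|k|,\gamma^{-1})&\sigma&1\\
\nabla V&|k|&\rho^{1-H}&a_1\\
\nabla^2V&|k|^2&\rho^{2-H}&\rho^{3/2-H}
\end{array}
\end{equation}
Here $(\sigma,a_1)=(1,\rho^{1-H})$ in Theorem 1 and $(\sigma,a_1)=(\rho^{1-H},1)$ in Theorem 2. For the first two rows, Assumption 2 extends to $L^4$ both the bound on $\xi_0$ and the bound of Lemma \ref{phase}(i) on $\chi_0$. So Lemma \ref{phase}(ii) applies to these rows.

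Set $g=\sigma\sqrt\ell/\ep\ge1$. In each of the five regimes $\ep\eta^{-2}\sigma^3\to0$ and $\ep\eta^{-1}\rho^{2-H}\to0$; for Theorem 2(ii) note that $3-3H<2-H$. Equivalently,
\begin{equation}\label{reg}
g^6\ell\to0,\qquad\ell\rho^{2-H}/\ep\to0 .
\end{equation}
We choose the thickness $h$ of a screen and a transverse smoothing length $\kappa$ as
\[
h=\ell^{5/6},\qquad\kappa=\ell^{4/5}.
\]
Since $\ep\le\sqrt\ell$, we have $\rho^{3-2H}\le(\rho^{2-H})^{3/2}=o(\ell^{-3/4})$. Therefore
\begin{equation}\label{small}
g\ell/h\to0,\qquad g^2h/\sqrt\ell\to0,\qquad h\rho^{3-2H}\to0,\qquad h/\kappa\to0 .
\end{equation}

Let $J_\kappa$ be an even, nonnegative mollifier of radius $\kappa$ on $\R^d$. Its multiplier $\hat J(\kappa k)$ satisfies $|1-\hat J(\kappa k)|\le C\min(1,\kappa|k|)^2$. Let $b^\kappa$ be $b$ with $V$ replaced by $J_\kappa*V$. Uniformly on the support of $\phi$,
\begin{equation}\label{moll}
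\|b_z(\bX)-b^\kappa_z(\bX)\|_2\to0 .
\end{equation}
Indeed, in Theorem 1 this norm is at most $C\kappa^2\rho^{2-H}/\ep=o(\kappa^2/\ell)$. In Theorem 2 it is at most
\[
\frac C\ep\Big(\int|k|^2\min(1,\kappa|k|)^4\,\rho^4|k|^{-2H-d-4}\,dk\Big)^{1/2}=\frac{C\rho^2\kappa^{1+H}}{\ep}.
\]
For fixed $\rho$ this is $O(\kappa/\ep)=O(g\ell^{3/10})$. In case (ii) it is $O(\ep^\nu)$ with $\nu=\frac85(1+H)-1-\frac2{2-H}$. The exponent $\nu$ is concave in $H$, and equals $1/15$ at $H=1/2$ and $1/5$ at $H=1$, so it is positive.

From now on $\beta_{s,t}(\bX)$, $\chi_t(\bX)$ and $\bar c(\bX)$ are those of $\xi_z=b_z^\kappa(\bX)$. By Minkowski's inequality the bounds for the first row of (\ref{table}) persist, so Lemma \ref{phase} applies with $a=C$ and with $Cg$ in place of $g$. By (\ref{slice}), $\bar c$ is the integral (\ref{c}) with the current $\gamma$ and with $|\hat J(\kappa k)|^2\Phi_{\eta,\rho}(0,k)$ in place of $\Phi_*$. Dominated convergence gives $\bar c\to c$ boundedly on the support of $\phi$. Hence Lemma \ref{phase}(iii) and (\ref{small}) give
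\begin{equation}\label{clt}
\E\big\|\big(\E_0e^{i\beta_{0,h}}-e^{i\chi_0}+hc\big)\phi\big\|_{L^2}^2=o(h^2).
\end{equation}

Our test function is $e^{i\beta_{z,t}}\phi$. We use a measurable version of $\tilde V_{t/\ep^2}(\cdot)$, which is almost surely locally square-integrable. Thanks to the mollifier, the test function is then smooth in $\bX$ and Lipschitz in $z$. The next proposition says that the transport term does not feel the screen.

\begin{proposition}\label{transport}
Uniformly in $\bX$ and $0\le t\le h$,
\[
\big\|\E_0|A(e^{i\beta_{0,t}}\phi)-A\phi|\big\|_2\to0 .
\]
\end{proposition}

\begin{proof}
Write $\beta=\beta_{0,t}$. On the support of $\phi$,
\[
|A(e^{i\beta}\phi)-A\phi|\le C\big(|\beta|+|\nabla\beta|+|A\beta|+|\nabla_x\beta|\,|\nabla_y\beta|\big).
\]
The first three terms come from functionals with multipliers $O(|k|+|k|^2)$. By (\ref{table}) and Lemma \ref{phase}(i), their $L^2$ norms are $O(\sqrt h\,\rho^{3/2-H})$, which tends to $0$.

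Let $B(x)$ be the vector $\beta_{0,t}$ built from $\xi_z=\ep^{-1}\nabla V_{z/\ep^2}(x)$. Then $\nabla_{y_j}\beta$ is $-\ks$ times the mean of two values of $J_\kappa*B$. Also $\nabla_{x_j}\beta$ is $-\ks$ times the convolution of $B$ with $D_\gamma J_\kappa(\cdot,y_j)$, a kernel of $L^1$ norm at most $C\min(\gamma^{-1},\kappa^{-1})$. By homogeneity $N(B(x))$ does not depend on $x$. So (\ref{N}) and Lemma \ref{phase}(ii) bound the contribution of the last term by
\[
C\min(\gamma^{-1},\kappa^{-1})N(B)^2\le C\min(\gamma^{-1},\kappa^{-1})\Big(a_1^2h+a_1\sqrt\ell\;\frac{\ell\rho^{1-H}}{\ep}\Big).
\]
In Theorem 1, $\gamma$ is fixed and the bracket tends to $0$ by (\ref{reg}) and (\ref{small}). In Theorem 2 the bracket equals $h+g\ell$, which is $o(\kappa)$.
\end{proof}

Let $[z]=h\lfloor z/h\rfloor$. Tightness and identification both rest on the following approximate form of (\ref{mp}).

\begin{proposition}\label{approx}
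Uniformly over stopping times $0\le S\le T\le z_0$ with values in $h\mathbb Z$,
\[
\E\Big|\E_S\Big[\la U_T,\phi\ra-\la U_S,\phi\ra-\int_S^T\big(\la U_z,A\phi\ra-\la U_{[z]},c\phi\ra\big)dz\Big]\Big|\to0 .
\]
\end{proposition}

\begin{proof}
For grid points $s\le z_0$ let $Y_s=\la U_s,e^{i\chi_s}\phi\ra$. Bounding the maximum by the sum, we get $\E\max_s|Y_s-\la U_s,\phi\ra|^2\le C\ell/h\to0$. So we may replace the first two terms by $Y_T-Y_S$.

Let $t=s+h$ and $\phi_z=e^{i\beta_{z,t}}\phi$ for $s\le z\le t$. Equation (\ref{weak}) holds for each realization, so we may test it against $\phi_z$. Since $\partial_z\phi_z=-ib_z^\kappa\phi_z$, the singular term cancels up to the smoothing error:
\begin{equation}\label{key}
Y_t=\la U_s,e^{i\beta_{s,t}}\phi\ra+\int_s^t\la U_z,A\phi_z+i(b_z-b_z^\kappa)\phi_z\ra\,dz .
\end{equation}
Thus $R_s=Y_t-Y_s-\int_s^t(\la U_z,A\phi\ra-\la U_s,c\phi\ra)\,dz$ equals
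\[
\la U_s,(e^{i\beta_{s,t}}-e^{i\chi_s}+hc)\phi\ra+\int_s^t\la U_z,A\phi_z-A\phi+i(b_z-b_z^\kappa)\phi_z\ra\,dz .
\]
Apply $\E_s$. Since $U$ is adapted, we may move $\E_s$ inside the first pairing and insert $\E_z$ inside the second. Since $\|U_z\|_{L^2}\le C$, stationarity together with (\ref{clt}), Proposition \ref{transport} and (\ref{moll}) gives $\|\E_sR_s\|_2=o(h)$, uniformly in $s$. Finally,
\[
\E\Big|\E_S\sum_{S\le s<T}R_s\Big|\le\sum_{s<z_0}\E|\E_sR_s|\to0 .\qedhere
\]
\end{proof}

\subsection{Tightness}

Fix $\theta\in\mathcal S$ with transform $\phi$, and let $w_z=\la W^\ep_z,\theta\ra$. This process is real, continuous and uniformly bounded.

\begin{proposition}\label{osc}
$\sup_{z\le z_0}|w_z-w_{[z]+h}|\to0$ in probability.
\end{proposition}

\begin{proof}
By (\ref{weak}), $|\partial_zw_z|\le C(1+Z_z)$, where $Z_z=\|b_z\phi\|_{L^2}$ is stationary and $\|Z_0\|_4\le C\sigma/\ep=Cg/\sqrt\ell$. Fix $\alpha>0$ and let $Z'=Z\,1_{\{Z>\alpha/h\}}$, so that $\int_0^hZ\le\alpha+\int_0^hZ'$. By (\ref{small}) the last integral has mean $O(gh/\sqrt\ell)=o(1)$. Since $\int r\le\ell$, its variance is at most
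\[
2h\ell\,\E Z_0'^2\le2h\ell\,(h/\alpha)^2\,\E Z_0^4\le C\alpha^{-2}h\,(g^2h/\sqrt\ell)^2=o(h).
\]
There are $O(1/h)$ grid intervals. By Chebyshev's inequality and a union bound, the probability that $\int Z\le2\alpha$ on all of them tends to one.
\end{proof}

Apply Proposition \ref{approx} with $n=2$ and $n=1$ to the two terms on the right of
\[
(w_T-w_S)^2=(w_T^2-w_S^2)-2w_S(w_T-w_S).
\]
The integrands in that proposition are bounded, so $\E(w_T-w_S)^2\le C\,\E(T-S)+o(1)$.

Given uniformly bounded stopping times $\tau=\tau_\ep$ and positive numbers $\delta=\delta_\ep\to0$, take $S=[\tau]+h$ and $T=[\tau+\delta]+h$. With Proposition \ref{osc} we get $w_{\tau+\delta}-w_\tau\to0$ in probability. For uniformly bounded processes this is Aldous's criterion \cite{A} for tightness in $D([0,\infty);\R)$. The paths are continuous, so $w$ is tight in $C([0,\infty);\R)$. Since $\B$ is compact and is metrized by countably many $\theta\in\mathcal S$, the family $W^\ep$ is tight in $C([0,\infty);\B)$.

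\subsection{Identification of the limit}

Let $W$ be the limit in law along a sequence $\ep\to0$. Fix $s<t$ and a bounded continuous function $\Theta$ of the path on $[0,s]$. Take $S=[s]+h$ and $T=[t]+h$ in Proposition \ref{approx}. The expectation of $\Theta(W^\ep)$ times the bracket there tends to $0$.

For every square-integrable $\varphi$, the map $W\mapsto\la u^{\otimes n},\varphi\ra$ is bounded and continuous on $\B$, being a uniform limit of polynomials. We may therefore pass to the limit and obtain
\[
\E\Big[\Theta(W)\Big(\la u_t^{\otimes n},\phi\ra-\la u_s^{\otimes n},\phi\ra-\int_s^t\la u_z^{\otimes n},(A-c)\phi\ra\,dz\Big)\Big]=0 .
\]
This is (\ref{mp}). By Lemma \ref{uniq} all limit points have the same law, and both theorems follow. \qed

\appendix

\section{Uniqueness for the Liouville model with a rough force}

We finish the proof of Lemma \ref{uniq}, assuming only $\gamma=0$ and $0<\int|k|^2\Phi_*<\infty$. This concerns the limiting model alone and is needed only for Theorem 2(ii). In \cite{F} uniqueness is attributed to the essential self-adjointness of the diffusion operator. We give a proof that also accounts for the transport term. For pathwise uniqueness with rough Kraichnan noise, a related problem, see \cite{CM}.

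Put $\mathcal T=\ks^{-1}p\cdot\nabla_x$ and
\[
\bD(x)=\pi\ks^2\int\cos(k\cdot x)\,k\otimes k\,\Phi_*(k)\,dk,\qquad\ba(x)=2\big(\bD(0)-\bD(x)\big).
\]
The matrix $\ba$ is bounded and continuous, and it is positive definite for $x\ne0$.

\medskip
(i) \emph{Reduction to one equation.} Expand the covariance as $2\bD(x-x')=\sum_je_j(x)\otimes e_j(x')$. For a solution $W$ and, by density, any real Schwartz function $\theta$, the martingale part of $\la W,\theta\ra$ has quadratic variation $\int\sum_j\la W,e_j\cdot\nabla_p\theta\ra^2dz$.

A continuous square-integrable Hilbert-valued martingale with quadratic variation $\int\Sigma\Sigma^*dz$ is, on an extended probability space, the integral of $\Sigma$ against a cylindrical Brownian motion \cite[Theorem 8.2]{DZ}. Applied in a weighted negative Sobolev space, this gives
\[
d\la W,\theta\ra=\la W,(\mathcal T+\bD(0):\nabla_p^2)\theta\ra\,dz+\sum_j\la W,e_j\cdot\nabla_p\theta\ra\,dB^j
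\]
with independent Brownian motions $B^j$. By the Yamada--Watanabe coupling (see \cite{K}), any two solutions can be realized on one filtered space with the same $B^j$. Let $Z$ be their difference, and for $\lambda>0$ put
\[
G(x,p)=\int_0^\infty e^{-\lambda z}\,\E\int Z_z(x'+x,p'+p)Z_z(x',p')\,dx'dp'\,dz .
\]
This function is bounded and continuous, and $G(0,0)=0$ implies $Z=0$.

By It\^o's formula, $\E[Z_z\otimes Z_z]$ solves the two-point equation with zero initial value. Test it against $\theta(x_1-x_2,p_1-p_2)\zeta(x_2/R,p_2/R)$, with $\theta\in C_c^\infty$ and $\zeta$ a cutoff equal to $1$ near $0$. The factors in which $\zeta$ is differentiated are bounded and tend to $0$ pointwise as $R\to\infty$. Dominated convergence and the Laplace transform give, in distributions,
\[
L_\ba G=0,\qquad L_\ba=\lambda+\mathcal T-\ba(x):\nabla_p^2 .
\]

\medskip
(ii) \emph{$\nabla_pG$ is locally square-integrable on $\{x\ne0\}$.} Fix $x_0\ne0$ and let $\ba_0=\ba(x_0)$. For a constant positive definite matrix, \cite[Theorem 1]{BCLP} gives
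\[
\|\nabla_p^2\theta\|_{L^2}\le C\big(\|(\ba_0:\nabla_p^2+\mathcal T)\theta\|_{L^2}+\|\theta\|_{L^2}\big)
\]
for $\theta\in C_c^\infty$, hence for Schwartz $\theta$. Since $\lambda\|\theta\|_{L^2}\le\|L^*_{\ba_0}\theta\|_{L^2}$, the right side is at most $C\|L_{\ba_0}^*\theta\|_{L^2}$.

The explicit Gaussian semigroup of $\ba_0:\nabla_p^2+\mathcal T$ preserves the Schwartz space, which is therefore a core. So $L^*_{\ba_0}$ maps this space onto a dense subspace of $L^2$. By a Neumann series the same holds for $L^*_{\ba'}$ whenever $\sup|\ba'-\ba_0|$ is small, and then $L_{\ba'}$ is injective on $L^2$.

Take $\ba'=\ba$ on a small ball around $x_0$ and $\ba'=\ba_0$ elsewhere. If $\zeta\in C_c^\infty(\R^{2d})$ vanishes for $x$ outside this ball, then $L_{\ba'}(\zeta G)\in L^2_xH^{-1}_p$. The coercivity estimate $\la\theta,L_{\ba'}^*\theta\ra\ge C^{-1}\|\theta\|^2_{L^2_xH^1_p}$ and the Hahn--Banach theorem give a solution in $L^2_xH^1_p$ with the same right side. By injectivity it equals $\zeta G$.

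\medskip
(iii) \emph{Energy inequality.} Let $0\le\theta\in C_c^\infty(\{x\ne0\})$. Mollify the equation and multiply by $2\theta$ times the mollified $G$. The commutator with $\mathcal T$ tends to $0$ in $L^2_{\rm loc}$ by Friedrichs' lemma. Using (ii) we obtain
\begin{equation}\label{en}
\int G^2\big(2\lambda-\mathcal T-\ba:\nabla_p^2\big)\theta=-2\int\theta\,\nabla_pG\cdot\ba\nabla_pG\le0 .
\end{equation}

The left side is nonpositive for every $0\le\theta\in C_c^\infty(\R^{2d})$. To see this, apply (\ref{en}) to $(1-\zeta(x/\delta))\theta$, with a cutoff $0\le\zeta\le1$ equal to $1$ near $0$. The only new term is a multiple of $\int G^2\theta\,p\cdot\nabla_x[\zeta(x/\delta)]$. It vanishes as $\delta\to0$, because $G^2\theta p$ is continuous with compact support, while $\nabla_x[\zeta(x/\delta)]$ has zero integral, bounded $L^1$ norm and shrinking support.

By truncation we may take $\theta=(1+|x|^2+|p|^2)^{-d-1}$. It satisfies $|\mathcal T\theta|+|\ba:\nabla_p^2\theta|\le C\theta$ with $C$ independent of $\lambda$. Choosing $2\lambda>C$ gives $G=0$. \qed

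\end{document}
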